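\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introthm}{Theorem \ref{thm:beta}}
\newtheorem*{introcor}{Corollary \ref{cor:self-map}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\wedge}
\newcommand{\xto}{\xrightarrow}

\title{A computer-free construction of the $v_2^9$ self map on $S/(3,v_1^8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

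\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belmont and Shimomura that $S/(3,v_1^8)$
has a $v_2^9$ self map, and that the families $\beta_{9t+3/j}$ ($j\leq 2$),
$\beta_{9t+6/j}$ ($j\leq 3$), $\beta_{9t+9/j}$ ($j\leq 8$),
$\alpha_1\beta_{9t+3/3}$ and $\alpha_1\beta_{9t+7}$ survive in the 3-primary
Adams-Novikov spectral sequence. Their proof rests on a machine computation around the
143-stem. We instead apply a power operation to a relation in the 47-stem, which produces
$v_2^9$ on $S/(3,v_1^6)$. An Ext calculation involving seven monomials then raises the
exponent from 6 to 8.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The 2-line of the Adams-Novikov $E_2$ page for the sphere is spanned by the divided
$\beta$ elements of Miller, Ravenel, and Wilson \cite{MRW}, and it is a basic problem to
decide which of them survive. At the prime 3, Behrens and Pemmaraju \cite{BP} constructed a
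$v_2^9$ self map on $S/(3,v_1)$ and obtained the elements $\beta_{9t+s}$ for
$s=1,2,5,6,9$. Shimomura \cite{Shi} added $\beta_{9t+3}$. Belmont and Shimomura
\cite{BS} then proved the following two results, of which we give a new proof.

\begin{introthm}
Let $t\geq 0$. In the 3-primary Adams-Novikov spectral sequence for the sphere, each of
the following is a permanent cycle:
\begin{gather*}
\beta_{9t+3/j}\ \ (1\leq j\leq 2),\qquad \beta_{9t+6/j}\ \ (1\leq j\leq 3),\qquad
\beta_{9t+9/j}\ \ (1\leq j\leq 8),\\
\alpha_1\beta_{9t+3/3},\qquad \alpha_1\beta_{9t+7}.
\end{gather*}
\end{introthm}

\begin{introcor}
If $2\leq m\leq 8$, then $S/(3,v_1^m)$ has a self map of degree $144$ that induces
multiplication by $v_2^9$ on $BP$-homology.
\end{introcor}

Both results come down to one relation. The class $\beta_{9/9}\pm\beta_7$ is known to
survive to an element of order 3. If $\bar\theta\in\pi_{107}(S/3)$ is a suitable lift, one
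has to show that $v_1^9\bar\theta=0$ in $\pi_{143}(S/3)$. In \cite{BS} this is done by
computing the $E_2$ page and its products with a program of Wang, and then determining
enough differentials in stems 141 to 144 to exclude every hidden extension. The argument
of \cite{BP} is also an analysis of differentials in this range, starting from
machine-generated Ext tables.

Our approach is to regard $v_2^9$ as the cube of $v_2^3$. The class $v_2^3$ does not
survive for $S/(3,v_1^2)$, but the obstruction has a simple form. There is a relation
\[ v_1^2\,y=g \quad\text{in } \pi_{47}(S/3), \]
where $y$ is a lift of $\beta_{3/2}$ and $g$ comes from the sphere. We cube this relation
using a truncated extended power. The cube of $y$ is an element $\omega\in\pi_{119}(S/3)$
lifting $\beta_{9/6}$, the cube of $v_1^2$ is $v_1^6$, and the cube of $g$ vanishes because
of a gap in the stable stems. Thus $v_1^6\omega=0$, which already gives all of the families
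except $\beta_{9t+9/7}$ and $\beta_{9t+9/8}$. For those, observe that
$v_1^3\bar\theta-\omega$ has filtration at least 5. We show by hand that $v_1^4$ kills every
such element of $\pi_{119}(S/3)$, and so $v_1^9\bar\theta=0$.

The proof uses no computer data and computes no Adams-Novikov differential. Apart from
standard theory, it has two inputs, both of which are also used in \cite{BS}: some entries
of Ravenel's table of stable stems, listed in Fact \ref{fact:table}, and Oka's theorem that
$S/(3,v_1^m)$ is a ring spectrum.

We now describe what we owe to earlier work. The use of $\bar\theta$, Lemma
\ref{lem:lift}, and the plan of Section \ref{sec:betas} are taken from \cite{BS}; we include
proofs. Deriving relations in the stable stems from extended powers of Moore spectra is an
idea of Toda \cite{Toda}, developed by Bruner \cite{BMMS}. Our construction is close in
spirit to the inductive approach to the Kervaire invariant of Barratt, Jones, and Mahowald
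\cite{BJM}. According to \cite{Xie}, a truncated extended cube, applied to the class in
stem 106, also appears in the recent preprint \cite{OAI}; we use nothing from it. Section
\ref{sec:119} uses the comodules of Ravenel's method of descent \cite[Chapter 7]{green}, the
smallest of which also occurs in \cite{BP}. The device of killing a class by proving that it
is divisible by $\beta_1$ appears in \cite{BS} and \cite{Wan}.

Section \ref{sec:notation} fixes notation and states the results we quote. Section
\ref{sec:119} contains the Ext calculation, and Section \ref{sec:cube}, which is independent
of it, constructs $\omega$. We combine the two in Section \ref{sec:v2^9} and deduce Theorem
\ref{thm:beta} in Section \ref{sec:betas}.

\section{Notation and preliminaries}\label{sec:notation}

All spectra are localized at 3. We abbreviate $M=S/3$ and $K_m=S/(3,v_1^m)$, with cofiber
sequences
\begin{equation}\label{eq:cofibers}
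S\xto{3}S\xto{i}M\xto{j}\Sigma S,\qquad
\Sigma^{4m}M\xto{v_1^m}M\xto{i_m}K_m\xto{j_m}\Sigma^{4m+1}M.
\end{equation}
We write $E_2^{s,f}(X)$ for the Adams-Novikov $E_2$ page in stem $s$ and filtration $f$. For
a comodule $N$ we put $H^{f,t}(N)=\Ext^{f,t}_{BP_*BP}(BP_*,N)$, so that
$E_2^{s,f}(X)=H^{f,s+f}(BP_*X)$. The letters $j$ and $j_m$ also denote the connecting maps on
Ext, which satisfy $j_{m+k}(v_1^kc)=j_m(c)$ and $v_1j_{m+1}(c)=j_m(c)$. The $\beta$ elements
that concern us are $\beta_{a/b}=jj_b(v_2^a)$, and $\beta_a=\beta_{a/1}$.

We use the following standard facts freely; see \cite{MRW} and
\cite[Theorem 2.3.4, \S4.4, Chapter 5]{green}.

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item For $X=S$, $M$ or $K_m$, we have $E_2^{s,f}(X)=0$ unless $4\mid s+f$. In particular no
nonzero class of filtration less than $5$ is a boundary.
\item The maps $j$ and $j_m$ raise filtration by at least one, and induce maps of spectral
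sequences given on $E_2$ by the connecting maps.
\item The groups $E_2^{*,0}(M)=\F_3[v_1]$ and $E_2^{*,1}(S)$ consist of permanent cycles. The
image of the latter in $E_2(M)$ is spanned by the $\alpha_1v_1^k$. Also
$E_2^{38,2}(S)=\F_3\{\beta_{3/2}\}$ and $E_2^{54,2}(S)=0$.
\end{enumerate}
\end{fact}

\begin{theorem}[\cite{Oka}]\label{thm:oka}
For $m\geq 2$ there is a unital multiplication $K_m\sm K_m\to K_m$.
\end{theorem}

Let $J$ be the connective cover of $L_1S$. It is an $E_\infty$ ring, and we let $C$ be the
fiber of its unit. Then $\pi_*S=\pi_*J\oplus\pi_*C$, where $\pi_nJ=0$ for $n>0$ unless
$n\equiv 3\pmod 4$ \cite[\S8]{RavLoc}. Likewise $\pi_*M$ is the direct sum of
$\F_3\{v_1^k,\alpha_1v_1^k: k\geq 0\}$ and the groups $T_n=\pi_n(M\sm C)$, which sit in exact
sequences
\[ 0\to \pi_n(C)/3\xto{i} T_n\xto{j}\pi_{n-1}(C)[3]\to 0. \]
An element of $\pi_nM$ of filtration at least 2 lies in $T_n$, because the spectral sequence
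for $L_1M$ is concentrated in filtrations 0 and 1.

\begin{fact}[{\cite[Table A3.4 and \S4.4]{green}}]\label{fact:table}\leavevmode
\begin{enumerate}
\item We have $\pi_nC=0$ for $n\leq 19$ with $n\neq 10,13$, and for
$n=53$, $54$, $60$, $61$, $63$, $64$, $71$, $76$, $77$, $96$.
\item In the stems below, $\pi_nC$ is an $\F_3$-vector space with the indicated basis. The
element $\varepsilon$ is detected by $\alpha_1\beta_{3/3}$, and $x_{68}$ lies in $\pi_{68}C$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l@{\qquad}r|l@{\qquad}r|l}
10&\beta_1 & 46&\beta_1^2\beta_2 & 78&\beta_1x_{68}\\
13&\alpha_1\beta_1 & 47&\beta_1\varepsilon & 82&\beta_{6/3}\\
37&\varepsilon=\langle\beta_1,3,\beta_2\rangle & 65&\alpha_1\beta_1\beta_2^2 &
94&\alpha_1\beta_1\gamma_2,\ \beta_1^2\beta_5\\
38&\beta_{3/2} & 72&\beta_1^2\beta_2^2 & 95&\alpha_1\beta_1\beta_{6/3}
\end{array}
\]
\item For one choice of sign, $\beta_{9/9}\pm\beta_7$ detects an element of order $3$ in
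$\pi_{106}S$.
\end{enumerate}
\end{fact}

In particular, $T_n$ for $n\leq 19$ has basis $\beta_1$, $\bar\beta_1$, $\alpha_1\beta_1$,
$v_1\beta_1$, in stems $10$, $11$, $13$, $14$, where $j\bar\beta_1=\beta_1$. Write
$[M,M]_n=[\Sigma^nM,M]$.

\begin{lemma}\label{lem:moore}\leavevmode
\begin{enumerate}
\item\label{it:low} The groups $[M,M]_1$ and $[M,M]_5$ are zero. For $n=0,2,4,8$ the group
$[M,M]_n$ has order $3$, with generator $1$, $i\alpha_1j$, $v_1$, $v_1^2$ respectively.
\item\label{it:14} $[M,M]_{13}=\beta_1[M,M]_3$ and
$[M,M]_{14}=v_1^3[M,M]_2+\beta_1[M,M]_4$.
\item\label{it:v2b} $v_1^2\beta_1=0$ in $[M,M]_{18}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow from the exact sequences
$0\to\pi_{n+1}M\to[M,M]_n\to\pi_nM\to 0$. Since $\beta_1$ is zero in $\pi_*J$, the map
$v_1^2\beta_1$ lifts to $M\sm C$. The lift is null because $T_{18}=T_{19}=0$.
\end{proof}

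The next lemma is a version of \cite[Lemma 4.2]{BS}.

\begin{lemma}\label{lem:lift}
Let $X\xto{a}X\to Z\xto{q}X$ be one of the sequences \eqref{eq:cofibers}, with suspensions
omitted. Let $c\in E_2^{s,f}(Z)$ with $f\leq 2$. Suppose that $q(c)$ is nonzero and detects an
element killed by $a$, and that $E_2^{s,f}(X)$ consists of permanent cycles. Then $c$ is a
permanent cycle.
\end{lemma}
\begin{proof}
Lift the given element to $z\in\pi_sZ$. By Fact \ref{fact:standard}, $z$ has filtration at
most $f$, hence exactly $f$. If $c'$ detects $z$, then $q(c)-q(c')$ is a boundary of
filtration at most 3, so it is zero. Thus $c-c'$ comes from $E_2^{s,f}(X)$.
\end{proof}

\section{Calculations in the 119-stem}\label{sec:119}

The only result of this section that is used later is Proposition \ref{prop:119}, which says
that $v_1^4$ kills the elements of $\pi_{119}M$ of filtration at least 5. We will see that
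multiplication by $v_1^2$ makes such an element divisible by $\beta_1$.

Give $BP_*[x]$, with $|x|=4$, the comodule algebra structure
$x\mapsto x\otimes 1+1\otimes t_1$. Let $Y=BP_*\{1,x,x^2\}$ and $W=BP_*[x]/3$, and let
$W_n\subset W$ consist of the polynomials of degree less than $n$ in $x$. Thus $W_3=Y/3$.

\begin{lemma}\label{lem:Y}
Let $N$ be a comodule with $H^{f,t}(N\otimes Y)=0$ and $H^{f-1,t-4}(N\otimes Y)=0$. Then
multiplication by $\beta_1$ maps $H^{f-2,t-12}(N)$ onto $H^{f,t}(N)$, and is injective on
$H^{f-1,t-12}(N)$.
\end{lemma}
\begin{proof}
With $Y'=BP_*\{1,x\}$ we have exact sequences, split over $BP_*$,
\[ 0\to BP_*\to Y\xto{d/dx}\Sigma^4Y'\to 0,\qquad
0\to\Sigma^4Y'\to\Sigma^4Y\to\Sigma^{12}BP_*\to 0. \]
Their Yoneda product is represented by $\pm([t_1^2|t_1]+[t_1|t_1^2])$, so it is $\pm\beta_1$.
After tensoring with $N$, the hypotheses make both connecting maps surjective in the first
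case and injective in the second.
\end{proof}

\begin{lemma}\label{lem:line}
We have $H^{f,t}(W_3)=0$ for $t<18f-8$.
\end{lemma}
\begin{proof}
Filtering by powers of $(v_1,v_2,\dots)$, and then by degree, reduces the claim to the same
statement for Ext over $\F_3[t_1,t_2,\dots]$ with coefficients in $\F_3\{1,x,x^2\}$. In the
May spectral sequence \cite[\S3.2]{green} these coefficients cancel $h_{1,0}$ and $b_{1,0}$.
So the $E_1$ page is $E(h_{k,l})\otimes\F_3[b_{k,l}]$, with $k\geq 1$, $l\geq 0$ and
$(k,l)\neq(1,0)$. The exterior generators $h_{1,1}$ and $h_{2,0}$ have $t=12$ and $t=16$, and
all other generators have $t\geq 18f$.
\end{proof}

\begin{lemma}\label{lem:W9}
We have $H^{5,124}(W_9)=0$ and $H^{4,120}(W_9)=0$.
\end{lemma}
\begin{proof}
The formula $x^k\mapsto\binom{k}{9}x^{k-9}$ defines a comodule map $W/W_9\to\Sigma^{36}W$.
Modulo 3, $\binom{k}{9}$ is the coefficient of $3^2$ in the ternary expansion of $k$. Hence
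the kernel and cokernel are filtered by comodules $\Sigma^dW_3$ with $d\geq 108$. By Lemma
\ref{lem:line}, $H^{f,t}(W/W_9)\cong H^{f,t-36}(W)$ for $f\geq 3$ and $t\leq 124$. It
therefore suffices to show that $H^{f,t}(W)$ vanishes in the four bidegrees of the table
below.

By change of rings \cite[\S7.1]{green}, $H^{*,*}(W)$ is the cohomology of the Hopf algebroid
$(BP_*/3,\,BP_*BP/(3,t_1))$. There $v_1$ and $v_2$ are invariant, $v_3$ is invariant modulo
$v_1$, $t_2$ is primitive, and the reduced coproduct of $t_3$ is
$\pm v_1(t_2^2\otimes t_2+t_2\otimes t_2^2)$ \cite[\S4.3]{green}. So for $t<144$ the
$v_1$-Bockstein spectral sequence has
\[ E_1=\F_3[v_1,v_2,v_3,b_{2,0}]\otimes E(h_{2,0},h_{2,1},h_{3,0}),\qquad
d_1h_{3,0}=\pm v_1b_{2,0}, \]
and $v_1$, $v_2$, $b_{2,0}$, $h_{2,0}$, $h_{2,1}$ are cycles. The seven generators, in the
order displayed, have internal degrees $4,16,52,48,16,48,52$. The monomials in the relevant
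bidegrees are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
(f,t)&\text{monomials}\\\hline
(5,124)& v_1^3h_{2,0}b_{2,0}^2\\
(4,120)& v_1^6b_{2,0}^2,\quad v_1^2v_2b_{2,0}^2,\quad v_1^2h_{2,0}h_{2,1}b_{2,0},\quad
v_1h_{2,0}h_{3,0}b_{2,0}\\
(4,88)& \text{none}\\
(3,84)& v_1^5h_{2,0}b_{2,0},\quad v_1v_2h_{2,0}b_{2,0}
\end{array}
\]
The one containing $h_{3,0}$ supports a nonzero $d_1$. Each of the other six is $v_1b_{2,0}$
times a cycle, and so is a $d_1$-boundary.
\end{proof}

\begin{lemma}\label{lem:transfer}
We have $v_1^2E_2^{119,5}(M)\subseteq\beta_1E_2^{117,3}(M)$.
\end{lemma}
\begin{proof}
Put $u=x^3-v_1^2x$, and let $B\subset W$ be the subcomodule with basis $1,u,u^2$ over
$BP_*/3$. Multiplication gives an isomorphism $B\otimes Y\cong W_9$. By Lemmas \ref{lem:Y}
and \ref{lem:W9}, every element of $H^{5,124}(B)$ is divisible by $\beta_1$.

Since $\eta_R(v_2)\equiv v_2+v_1(t_1^3-v_1^2t_1)\pmod 3$, the formula
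$u^k\mapsto v_1^{2-k}v_2^k$ defines a comodule map $\Sigma^8B\to BP_*/3$. Its restriction to
$\Sigma^8BP_*/3$ is multiplication by $v_1^2$. So multiplication by $v_1^2$ on
$E_2^{119,5}(M)$ factors through $H^{5,124}(B)$.
\end{proof}

\begin{proposition}\label{prop:119}
If $z\in\pi_{119}M$ has filtration at least $5$, then $v_1^4z=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:moore}\eqref{it:v2b} it is enough to show that $v_1^2z$ maps to zero in the
cofiber $M/\beta_1$. We filter this cofiber by a modified Adams-Novikov tower, as in
\cite[\S3]{BHHM}. Let $I$ be the fiber of $S\to BP$, and put $M_f=I^{\sm f}\sm M$, with
$M_f=M$ for $f\leq 0$. A lift of $\beta_1$ to $I^{\sm 2}$ gives a map of towers
$\Sigma^{10}M_{f-1}\to M_{f+1}\to M_f$. The connectivity of the cofibers tends to infinity, so
they give a spectral sequence $\widetilde E$ converging to $\pi_*(M/\beta_1)$. Its $E_1$ page
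is the mapping cone of multiplication by $\beta_1$ on $E_1(M)$. Hence there are exact
sequences
\[ E_2^{117,f-2}(M)\xto{\beta_1}E_2^{127,f}(M)\to\widetilde E_2^{127,f}\to
E_2^{116,f-1}(M)\xto{\beta_1}E_2^{126,f+1}(M). \]
By Lemma \ref{lem:transfer}, the class of $v_1^2z$ in $\widetilde E_2^{127,5}$ is zero. For
$f=6,7,8$ we have $\widetilde E_2^{127,f}=0$ by sparseness. For $f\geq 9$, Lemma
\ref{lem:line} gives $H^{f,127+f}(W_3)=0$ and $H^{f-1,123+f}(W_3)=0$, so
$\widetilde E_2^{127,f}=0$ by Lemma \ref{lem:Y}.
\end{proof}

\section{The cube of \texorpdfstring{$\beta_{3/2}$}{beta(3/2)}}\label{sec:cube}

In this section we construct an element $\omega\in\pi_{119}M$ that is detected by
$j_6(v_2^9)$ and killed by $v_1^6$ (Propositions \ref{prop:killed} and \ref{prop:detected}).
We begin with the relation that is to be cubed.

\begin{lemma}\label{lem:y}
The class $j_2(v_2^3)$ detects an element $y\in\pi_{39}M$, and $v_1^2y=i(g)$ for some
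$g\in\pi_{47}C$.
\end{lemma}
\begin{proof}
The class survives by Lemma \ref{lem:lift}, since $\beta_{3/2}$ detects an element of
order 3. As $v_1^2j_2(v_2^3)=0$, the element $v_1^2y$ lies in $T_{47}$, and so
$j(v_1^2y)=c\beta_1^2\beta_2$ with $c\in\F_3$. Now $\beta_2y$ lies in $T_{65}$, which is
spanned by $i(\alpha_1\beta_1\beta_2^2)$ and is therefore killed by $v_1^2$. Thus
$c\beta_1^2\beta_2^2=0$, and $c=0$ by Fact \ref{fact:table}.
\end{proof}

For the rest of the section we identify $\pi_nM$ with $[\Sigma^{n-1}M,S]$ by duality. Up to
sign, multiplication by $v_1$ becomes precomposition with $v_1$. Put $U=\Sigma^{38}M$ and
$V=\Sigma^{46}M$. Changing the sign of $g$ if necessary, Lemma \ref{lem:y} says that the two
composites
\begin{equation}\label{eq:relation}
V\xto{v_1^2}U\xto{y}S\qquad\text{and}\qquad V\xto{j}S^{47}\xto{g}S
\end{equation}
are homotopic.

Write $D_kX=(X^{\sm k})_{h\Sigma_k}$. A map $h\colon X\to E$ to an $E_\infty$ ring has powers
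$h^{(k)}\colon D_kX\to E$. Since 2 is invertible, $X\sm X$ splits naturally as
$D_2X\vee\Lambda X$, where the transposition acts on $\Lambda X$ by $-1$. Put
$\cL X=\Lambda X\sm X$.

We need a truncation of $D_3$. Let $\Theta$ be the boundary of a triangle with three discs
glued along it, one for each vertex. The symmetry group $\Sigma_3$ of the triangle acts on
$\Theta$, permuting the discs as it permutes the vertices. Define
\[ \cP X=(\Theta_+\sm X^{\sm 3})_{h\Sigma_3}. \]
There is a natural map $\cP X\to D_3X$, and we also write $h^{(3)}$ for the restriction of
$h^{(3)}$ to $\cP X$. There is one orbit of cells of $\Theta$ in each dimension, with
stabilizer $\Sigma_2$, and this stabilizer reverses the orientation of an edge or a disc. So
the skeleta of $\Theta$ filter $\cP X$ with quotients $D_2X\sm X$, $\Sigma\cL X$ and
$\Sigma^2\cL X$. Letting $\cQ X$ be the quotient by the first of these, we have natural
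cofiber sequences
\begin{gather*}
D_2X\sm X\to\cP X\to\cQ X\xto{\partial}\Sigma D_2X\sm X,\\
\Sigma\cL X\xto{\iota}\cQ X\to\Sigma^2\cL X\xto{N}\Sigma^2\cL X.
\end{gather*}
Each disc is attached along all three edges, so in homology $N$ is $\pm(1+\sigma+\sigma^2)$,
where $\sigma$ permutes the three factors cyclically. We need three cases, each of which is
read off from homology.
\begin{itemize}
\item If $X=S^{2n}$, then $\cL X=*$ and $\cP X=S^{6n}$.
\item If $X=S^{2n-1}$, then $D_2X=*$ and $\cP X=\cQ X=\Sigma^{6n-2}M$.
\item If $X=\Sigma^{2n}M$, then $D_2X=\Sigma^{4n}M$ and $\Lambda X=\Sigma^{4n+1}M$. Thus
$\cP X$ has dimension $6n+5$, and
\[ \Sigma^2\cL X=\Sigma^{6n+3}M\sm M\simeq\Sigma^{6n+3}M\vee\Sigma^{6n+4}M. \]
\end{itemize}
In the last case, call a map $s\colon\Sigma^{6n+4}M\to\cQ X$ a \emph{section} if it lifts
the inclusion of the top summand of $\Sigma^2\cL X$, up to sign. Sections exist. Indeed, by
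Lemma \ref{lem:moore}\eqref{it:low} a map $\Sigma^{6n+4}M\to\Sigma^2\cL X$ is determined by
its effect on the top mod 3 homology class, and $N$ multiplies that class by $\pm3=0$.

The next lemma says that the cube of $v_1^2$ is $v_1^6$.

\begin{lemma}\label{lem:cartan}
For every section $s$ for $U$ there is a section $s''$ for $V$ with
$\cQ(v_1^2)\,s''=s\,v_1^6$.
\end{lemma}
\begin{proof}
Let $X$ be an even suspension of $M$, and consider $v_1\colon\Sigma^4X\to X$. The map
$\Lambda(v_1)\in[M,M]_8$ is a $K(1)$-equivalence, so it is $\pm v_1^2$. Hence
$\cL(v_1)=\pm v_1^2\sm v_1$. Since $[M,M]_5=0$, the maps $v_1\sm 1$ and $1\sm v_1$ preserve
the top summand of $M\sm M\simeq M\vee\Sigma M$. Being $K(1)$-equivalences, they have diagonal
entries $\pm v_1$. So $\cL(v_1)$ preserves the top summand and has diagonal entries
$\pm v_1^3$. By Lemma \ref{lem:moore}\eqref{it:14} it follows that
\begin{equation}\label{eq:error}
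[\Sigma^{14}M,M\sm M]=\cL(v_1)\,[\Sigma^2M,M\sm M]+\beta_1[\Sigma^4M,M\sm M].
\end{equation}

Let $s$ be a section for $X$, and choose a section $s'$ for $\Sigma^4X$. After adjusting the
sign of $s'$, the difference $\cQ(v_1)s'-sv_1^3$ vanishes in $\Sigma^2\cL X$. It is therefore
$\iota$ composed with an element of \eqref{eq:error}, say $\cL(v_1)\kappa+\beta_1\lambda$.
Replacing $s'$ by the section $s'-\iota\kappa$, we obtain
\[ \cQ(v_1)s'=sv_1^3+\beta_1\iota\lambda. \]
Apply this with $X=U$ and then with $X=\Sigma^4U$, to get also
$\cQ(v_1)s''=s'v_1^3+\beta_1\iota\lambda'$. Then
\[ \cQ(v_1^2)s''=sv_1^6+\beta_1\iota\lambda v_1^3+\beta_1\iota\cL(v_1)\lambda'. \]
The last two terms vanish because $v_1^2\beta_1=0$.
\end{proof}

\begin{lemma}\label{lem:g}
The map $g^{(3)}\colon\cP S^{47}=\Sigma^{142}M\to S$ is null.
\end{lemma}
\begin{proof}
Since $g$ is a multiple of $\beta_1\langle\beta_1,3,\beta_2\rangle$, it factors as
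$S^{47}\to\Sigma^{20}M\xto{h}S$ with $h$ divisible by $\beta_1$. Then $h$ is null in the
$E_\infty$ ring $J$, so $h^{(3)}$ lifts to $C$.

Let $a$ and $b$ be the mod 3 homology classes of $\Sigma^{20}M$ in dimensions 20 and 21. Through
dimension 65, the homology of $D_3\Sigma^{20}M$ has basis
\[ a^3,\quad a^2b,\quad \beta Q^{11}a,\quad Q^{11}a,\quad \beta Q^{11}b,\quad Q^{11}b, \]
in dimensions $60,61,63,64,64,65$ \cite{May}. Since $\pi_nC=0$ for $n=60,61,63,64$, the
restriction of $h^{(3)}$ to the 65-skeleton factors through the top cell by a multiple of
$\alpha_1\beta_1\beta_2^2$. The complex $\cP\Sigma^{20}M$ has dimension 65, so it maps into
this skeleton. Hence $g^{(3)}$ is $\alpha_1\beta_1\beta_2^2$ times an element of
$[\Sigma^{77}M,S]$. Since $\pi_{77}S=0$, that element factors through $\pi_{78}S$. Finally
$\alpha_1\pi_{78}S=0$, because $\alpha_1x_{68}\in\pi_{71}C=0$.
\end{proof}

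Now let $h\colon X\to S$ be a map, and let $\nu$ be a nullhomotopy of $h^{(2)}$. The
restriction of $h^{(3)}$ to $D_2X\sm X$ is $h^{(2)}\sm h$, which has the nullhomotopy
$\nu\sm h$. So $h^{(3)}$ descends to a map
\[ \Phi(h,\nu)\colon\cQ X\to S. \]
This construction is natural in $X$. Changing $\nu$ by $c\in[\Sigma D_2X,S]$ changes
$\Phi(h,\nu)$ by $\pm(c\sm h)\partial$.

The map $y^{(2)}$ lies in $[\Sigma^{76}M,S]$, which is zero by Fact \ref{fact:table}. Choose a
nullhomotopy $\nu$ of it and a section $s$ for $U$, and define
\[ \omega=\Phi(y,\nu)\,s\in[\Sigma^{118}M,S]=\pi_{119}M. \]

\begin{proposition}\label{prop:killed}
We have $v_1^6\omega=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cartan} and \eqref{eq:relation},
\[ \omega v_1^6=\Phi(y,\nu)\cQ(v_1^2)s''=\Phi(gj,\nu')s'' \]
for some nullhomotopy $\nu'$ of $(gj)^{(2)}$. A second nullhomotopy $\nu''$ comes from
$D_2S^{47}=*$, and $\Phi(gj,\nu'')=g^{(3)}\cQ(j)$ is null by Lemma \ref{lem:g}. The two
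nullhomotopies differ by some $c\colon\Sigma D_2V=\Sigma^{93}M\to S$. So up to sign
$\omega v_1^6$ is the composite
\[ \Sigma^{142}M\xto{\partial s''}\Sigma^{93}M\sm V\xto{1\sm j}\Sigma^{93}M\sm S^{47}
\xto{c\sm g}S. \]
The first two maps compose to an element of $[M,M]_2$, that is, to a multiple of
$i\alpha_1j$. But $ci\alpha_1\in\pi_{96}S=0$.
\end{proof}

It remains to identify $\omega$. We check the expected fact that the construction cubes
cobar representatives.

\begin{proposition}\label{prop:detected}
Up to sign, $\omega$ is detected by $j_6(v_2^9)$.
\end{proposition}
\begin{proof}
Let $\tau$ be a nullhomotopy of a composite $X\xto{h}S\to E$, where $E=MU$ or $BP$. The two
images of $\tau$ in $E\sm E$ form a loop $e(\tau)\in[\Sigma X,E\sm E]$. When $E=BP$ and
$X=\Sigma^{4k-2}M$, this is an element of $BP_{4k}BP/3$, and up to sign it is a cobar
representative of $h$ on the 1-line of $E_2(M)$.

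Choose a nullhomotopy $\tau$ of $y$ in the $E_\infty$ ring $MU$. Then $e(\tau)=wj$ for some
$w\in MU_{40}MU$, whose image in $BP_*BP/3$ represents $\pm j_2(v_2^3)$. We obtain a
nullhomotopy $\tau^{(3)}$ of $y^{(3)}$ in $MU$. On $D_2U\sm U$ it restricts to
$\tau^{(2)}\sm\tau$, which is equivalent to $\tau^{(2)}\sm y$. This differs from $\nu\sm y$ by
the product of $y$ with an element of $[\Sigma D_2U,MU]$, and that product is zero because $y$
is null in $MU$. Hence $\tau^{(3)}$ descends to a nullhomotopy $\rho$ of $\Phi(y,\nu)$ in
$MU$.

Both unit maps $MU\to MU\sm MU$ are $E_\infty$ maps. So $e(\tau^{(3)})$ is the image of the
loop $e(\tau)$ under the operation $h\mapsto h^{(3)}$. In other words, it is the pullback to
$\Sigma\cP U$ of
\begin{equation}\label{eq:loop}
\Sigma\cQ U\xto{\Sigma\cQ(j)}\Sigma\cQ S^{39}=\Sigma\cP S^{39}\longrightarrow
\cP S^{40}=S^{120}\xto{w^3}MU\sm MU,
\end{equation}
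where the middle arrow is the natural suspension map. That arrow is
$\pm j\colon\Sigma^{119}M\to S^{120}$, because the operation $Q^{20}$ commutes with suspension
and is the cube in dimension 40 \cite{May}.

Now pass to $BP\sm BP$. There are no nonzero maps from
$\Sigma^2D_2U\sm U=\Sigma^{116}M\vee\Sigma^{117}M$ to $BP\sm BP$, whose homotopy is torsion
free and lies in degrees divisible by 4. So pulling back from $\Sigma\cQ U$ to $\Sigma\cP U$
is injective, and $e(\rho)$ agrees with \eqref{eq:loop} in $BP\sm BP$. The self map $\cQ(j)s$
of $\Sigma^{118}M$ is nonzero on the top homology class, so it is $\pm1$. Therefore $\omega$
is represented by $\pm w^3$.

Finally, cubing is additive on $BP_*BP/3$ and commutes with both units. It takes coboundaries
to coboundaries, and it takes the representative $(\eta_Rv_2^3-v_2^3)/v_1^2$ of $j_2(v_2^3)$
to the representative $(\eta_Rv_2^9-v_2^9)/v_1^6$ of $j_6(v_2^9)$.
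\end{proof}

\section{Survival of \texorpdfstring{$v_2^9$}{v2\textasciicircum 9}}\label{sec:v2^9}

We now combine the last two sections. Fix the sign of $\omega$ so that it is detected by
$j_6(v_2^9)$.

\begin{theorem}\label{thm:v2^9}
The class $v_2^9\in E_2^{144,0}(K_8)$ is a permanent cycle.
\end{theorem}
\begin{proof}
By Fact \ref{fact:table}(3) and Lemma \ref{lem:lift}, the class
$j_9(v_2^9)\pm j_1(v_2^7)$ detects an element $\bar\theta\in\pi_{107}M$. Then $v_1\bar\theta$
is detected by $j_8(v_2^9)$, and $v_1^3\bar\theta$ by $j_6(v_2^9)$. By Proposition
\ref{prop:detected} and sparseness, $v_1^3\bar\theta-\omega$ has filtration at least 5.
Propositions \ref{prop:119} and \ref{prop:killed} give
\[ v_1^8\cdot v_1\bar\theta=v_1^6(v_1^3\bar\theta-\omega)+v_1^6\omega=0. \]
Now apply Lemma \ref{lem:lift} to $v_2^9\in E_2^{144,0}(K_8)$.
\end{proof}

\begin{corollary}\label{cor:self-map}
If $2\leq m\leq 8$, then $S/(3,v_1^m)$ has a self map of degree $144$ that induces
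multiplication by $v_2^9$ on $BP$-homology.
\end{corollary}
\begin{proof}
The reduction map $K_8\to K_m$ gives an element of $\pi_{144}K_m$ with Hurewicz image
$v_2^9$. Multiply by it, using Theorem \ref{thm:oka}. The induced endomorphism of the cyclic
module $BP_*K_m$ sends $1$ to $v_2^9$.
\end{proof}

\begin{remark}
Since $v_1^9\bar\theta=0$, Lemma \ref{lem:lift} also shows that $v_2^9\pm v_1^8v_2^7$ is a
permanent cycle for $K_9$, as was noted in \cite{BS}. For $m\leq 6$ one can apply Lemma
\ref{lem:lift} to $\omega$ directly, and then neither $\bar\theta$ nor Section \ref{sec:119}
is needed.
\end{remark}

\section{Survival of beta elements}\label{sec:betas}

We finish by proving the main theorem.

\begin{theorem}\label{thm:beta}
Let $t\geq 0$. In the 3-primary Adams-Novikov spectral sequence for the sphere, each of
the following is a permanent cycle:
\begin{gather*}
\beta_{9t+3/j}\ \ (1\leq j\leq 2),\qquad \beta_{9t+6/j}\ \ (1\leq j\leq 3),\qquad
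\beta_{9t+9/j}\ \ (1\leq j\leq 8),\\
\alpha_1\beta_{9t+3/3},\qquad \alpha_1\beta_{9t+7}.
\end{gather*}
\end{theorem}

Given the self map, it remains to lift the first member of each family to some $K_m$ with
$2\leq m\leq 8$.

\begin{lemma}\label{lem:K4}
The classes $v_1^2v_2^3$, $v_1v_2^6$ and $\alpha_1v_1v_2^3$ in $E_2(K_4)$ are permanent
cycles.
\end{lemma}
\begin{proof}
Their images under $j_4$ are, up to sign, $j_2(v_2^3)$, $j_3(v_2^6)$ and
$\alpha_1j_3(v_2^3)$. These map under $j$ to $\beta_{3/2}$, $\beta_{6/3}$ and
$\pm\alpha_1\beta_{3/3}$, which detect elements of order 3. By Lemma \ref{lem:lift} and Fact
\ref{fact:standard}(3), they therefore detect elements $y\in\pi_{39}M$, $z\in\pi_{83}M$ and
$z'\in\pi_{38}M$. The groups $E_2^{*,0}(M)$ and $E_2^{55,1}(M)=\F_3\{\alpha_1v_1^{13}\}$
consist of permanent cycles. So by Lemma \ref{lem:lift} again, it suffices to show that
$v_1^4$ kills $y$, $z$ and $z'$.

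We have $v_1^4y=v_1^2i(g)=0$, since $g$ is divisible by $\beta_1$. We have
$v_1^4z'\in\pi_{54}M=0$. The element $v_1^3z$ has filtration at least 5, so it lies in
$T_{95}$. By Fact \ref{fact:table}, this group is spanned by $\pi_*S$-multiples of
$\bar\beta_1$ and $i(\alpha_1\beta_1)$. Both are killed by $v_1$, because $T_{15}=T_{17}=0$.
\end{proof}

\begin{lemma}\label{lem:K2}
The class $\alpha_1v_1v_2^7\in E_2(K_2)$ is a permanent cycle.
\end{lemma}
\begin{proof}
Since $v_1\bar\beta_1=0$, the class $v_2$ survives to $\pi_{16}K_1$. The obstruction to
lifting $\alpha_1v_2\in\pi_{19}K_1$ to $K_2$ lies in $i_1(\pi_{14}M)$. This group is zero, as
$\pi_{14}M$ is spanned by $v_1\beta_1$. So there is a permanent cycle $a\in E_2^{19,1}(K_2)$
that reduces to $\alpha_1v_2$ modulo $v_1$.

By Lemma \ref{lem:K4}, $v_1v_2^6$ survives to $\pi_{100}K_2$. Multiplication by the resulting
element is a self map of $K_2$ that induces the composite
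\[ BP_*/(3,v_1^2)\to BP_*/(3,v_1)\xto{v_1v_2^6}BP_*/(3,v_1^2). \]
It therefore sends $a$ to $\alpha_1v_1v_2^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
By Corollary \ref{cor:self-map}, multiplication by $v_2^9$ preserves permanent cycles in
$E_2(K_m)$ for $2\leq m\leq 8$. Together with Theorem \ref{thm:v2^9} and Lemmas \ref{lem:K4}
and \ref{lem:K2}, this shows that the following are permanent cycles:
\begin{gather*}
v_1^2v_2^{9t+3},\quad v_1v_2^{9t+6},\quad \alpha_1v_1v_2^{9t+3}\quad\text{in }E_2(K_4),\\
v_2^{9t+9}\quad\text{in }E_2(K_8),\qquad \alpha_1v_1v_2^{9t+7}\quad\text{in }E_2(K_2).
\end{gather*}
Applying $jj_m$ gives, up to sign, the permanent cycles $\beta_{9t+3/2}$, $\beta_{9t+6/3}$,
$\alpha_1\beta_{9t+3/3}$, $\beta_{9t+9/8}$ and $\alpha_1\beta_{9t+7}$. The classes with
smaller denominators are obtained by applying $jv_1^kj_m$ instead.
\end{proof}

\end{document}
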